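# Fisher information along the heat flow is convex in dimension 5 but not in dimension 36

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou, Fan, Gao and Wang showed that Fisher information along the heat flow need not be log-convex in dimension $d\ge2$, and asked whether it is always convex. We show that convexity fails in every dimension $d\ge36$. In these dimensions no inequality $II''\ge\theta (I')^2$ holds, for any real $\theta$. We also prove convexity in dimension five, the first open case. Finally, we show that Costa's inequality is the only dimension-free constraint on Fisher information per coordinate.

## 1. Introduction

Let $\gamma_t$ be the density of $N(0,t\,\mathrm{Id})$ on $\mathbb R^d$. For a smooth positive density $f=e^u$, put
$$
\mathcal I[f]=\int|\nabla u|^2f,\qquad
\mathcal Q[f]=\int|\nabla^2u|^2f,\qquad
\mathcal D[f]=\int\Big(|\nabla^3u|^2-2\operatorname{tr}\big((\nabla^2u)^3\big)\Big)f .
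$$
For a probability measure $\mu$, the function $I_\mu(t)=\mathcal I[\mu*\gamma_t]$ is smooth on $(0,\infty)$. It satisfies the standard identities [1, 15]
$$
I_\mu'(t)=-\mathcal Q[\mu*\gamma_t],\qquad I_\mu''(t)=\mathcal D[\mu*\gamma_t].
$$
Define
$$
\theta_d=\inf_f\frac{\mathcal I[f]\,\mathcal D[f]}{\mathcal Q[f]^2}.
$$
Log-convexity corresponds to $\theta_d\ge1$, and convexity to $\theta_d\ge0$. In [1] the infimum runs over all densities $\mu*\gamma_t$. In [15] it runs over positive Schwartz densities for which the integrals converge. Our results hold for both definitions.

### Previous results

- Cheng and Geng [4] proved convexity for $d=1$ and conjectured that $I_\mu$ is completely monotone. Ledoux, Nair and Wang [10] proved log-convexity for $d=1$.
- Guo, Yuan and Gao [8] proved convexity for $d\le4$. Liu and Gao [11] proved $\theta_2\ge1/2$.
- Gu and Sellke [7] disproved complete monotonicity with a one-dimensional example in which $I_\mu^{(4)}$ has the wrong sign. Explicit log-concave examples at high orders appear in [16].
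- The main theorem of Zou, Fan, Gao and Wang [15] gives $\theta_d<1$ for all $d\ge2$. They left open the sign of $\mathcal D$ for every $d\ge5$, and whether $\theta_\infty=\lim_d\theta_d$ lies in $[0,1)$ or equals $-\infty$.
- Abu-Ajamieh and Huo [1] proved, with computer assistance, that $0.926764\le\theta_2<0.94177$. Their upper bound passes to all $d\ge2$ by tensorization. It is the best upper bound I know of in any dimension.

### New results

**Theorem 1.** *For every $d\ge36$ there is a finite mixture $f$ of Gaussian densities on $\mathbb R^d$ with $\mathcal D[f]<0$. Thus $t\mapsto\mathcal I[f*\gamma_t]$ is strictly concave for small $t\ge0$. Moreover, $\mathcal I\mathcal D/\mathcal Q^2$ is unbounded below on finite Gaussian mixtures, so*
$$
\theta_d=-\infty\qquad\text{for all }d\ge36 .
$$

In these dimensions this strengthens the conclusion $\mathcal I\mathcal D<\mathcal Q^2$ of [15] as far as possible, and it gives $\theta_\infty=-\infty$. In particular, no power $I_\mu^\alpha$ with $\alpha>0$ is always convex. Complete monotonicity fails already at $I_\mu''$, which is the lowest possible order.

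**Theorem 2.** *Let $d\le5$, and let $f$ be a smooth positive density for which the integrals $\mathcal Q[f]$ and $\mathcal D[f]$ converge absolutely. Then*
$$
\mathcal I[f]\,\mathcal D[f]\ge\tfrac1{14}\,\mathcal Q[f]^2 .
$$
*In particular, $I_\mu$ is convex for every probability measure $\mu$ on $\mathbb R^5$.*

The least dimension $d_*$ in which convexity fails therefore satisfies
$$
6\le d_*\le36 .
$$
The previous range was $5\le d_*\le\infty$. We do not determine $d_*$ exactly.

**Theorem 3.** *Give $C^\infty(0,\infty)$ the topology of locally uniform convergence of all derivatives. The closure of the set of functions $I_\mu/d$, over all $d$ and all probability measures $\mu$ on $\mathbb R^d$, is exactly*
$$
\{J\in C^\infty(0,\infty):\ J\ge0,\ \ J'\le-J^2\}.
$$
*In particular, for every $n\ge2$, every pattern of strict signs of $I_\mu''(1),\dots,I_\mu^{(n)}(1)$ occurs in some dimension.*

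The condition $J'\le-J^2$ is Costa's concavity of entropy power [5, 14].

### Origin of the ideas

The minimum mean-square error of capacity-achieving codes develops a jump as the dimension tends to infinity [12, 13]. Superposition codes have several jumps [3, 12]. Since $I_\mu=d/t-\mathrm{mmse}/t^2$, such a jump is incompatible with convexity in all dimensions. This consequence appears to have been overlooked, and Theorem 3 builds on it.

To reach dimension 36, we derive an exact finite-dimensional formula for a Poisson constellation. This model was used to study error exponents by Anantharam and Baccelli [2]. The finite mixture in Theorem 1 is then obtained by averaging, so its centres are not explicit.

Theorem 2 follows the sum-of-squares approach of [4, 8], in a rotation-invariant form, and ends with a Cauchy–Schwarz step as in [10]. All numerical steps in the paper can be checked with a calculator.

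### A moment bound

Let $f=\mu*\gamma_t$ be the density of $X+\sqrt t\,Z$, where $Z$ is standard Gaussian. Then $\partial^\alpha f/f$ is the conditional expectation of $(\partial^\alpha\gamma_t/\gamma_t)(\sqrt t\,Z)$ given $X+\sqrt t\,Z$. The inequalities of Jensen and Hölder give the following standard fact.

**(M)** *Every polynomial in the derivatives of $\log(\mu*\gamma_t)$ of order at least one is bounded in $L^2(\mu*\gamma_t)$, uniformly in $\mu$ for fixed $d$ and $t$.*

A finite mixture of nondegenerate Gaussians has the form $\mu*\gamma_\varepsilon$ for small $\varepsilon$. It therefore belongs to both classes used to define $\theta_d$.

## 2. The Fisher information of a Poisson constellation

Let $d=2k$ be even, and let $\Pi$ be a Poisson process of unit intensity on $\mathbb R^d$. Put
$$
F(x)=\sum_{p\in\Pi}\gamma_t(x-p),\qquad
J(t)=\mathbb E\,\frac{|\nabla F(0)|^2}{F(0)} .
$$

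**Lemma 4.** *If $I_\mu$ is convex whenever $\mu$ is uniform on a finite subset of $\mathbb R^d$, then $J$ is convex.*

*Proof.* Let $K=(-\frac12,\frac12)^d$, and let $F_R$ be the sum defining $F$ restricted to $\Pi\cap RK$. Put $\varrho_R(x)=\mathbb E\big[|\nabla F_R(x)|^2/F_R(x)\big]$, reading the ratio as $0$ if the sum is empty.

The integral $\int|\nabla F_R|^2/F_R$ equals $|\Pi\cap RK|\,I_\mu(t)$, where $\mu$ is uniform on $\Pi\cap RK$. So $R^{-d}\int\varrho_R$ is convex in $t$. It suffices to show that it tends to $J(t)$ for each $t$.

Let $m=|\nabla\gamma_t|^2/\gamma_t$, so that $\int m=d/t$. By Cauchy–Schwarz,
$$
\frac{|\nabla F_R(x)|^2}{F_R(x)}\le\sum_{p\in\Pi\cap RK}m(x-p).
$$
Hence $\varrho_R\le m*\mathbf 1_{RK}\le d/t$, and
$$
\int_{(RK)^c}\varrho_R\le\int m(v)\,\big|(RK+v)\setminus RK\big|\,dv=o(R^d).
$$

Now fix $x\in K$. By stationarity, $\varrho_R(Rx)$ is the expected ratio at the origin for the sum over $\Pi\cap R(K-x)$. The sets $R(K-x)$ increase to $\mathbb R^d$, and the series for $F(0)$ and $\nabla F(0)$ converge absolutely almost surely. The ratios are dominated by the integrable variable $\sum_{p\in\Pi}m(p)$. Thus $\varrho_R(Rx)\to J(t)$. Bounded convergence on $K$ finishes the proof. ∎

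Let $\xi=-\log\mathcal E$, where $\mathcal E$ is a standard exponential variable. Define
$$
\phi(y)=\int_0^\infty\big(1-e^{-e^{y-r}}\big)\frac{r^{k-1}}{(k-1)!}\,dr
=\frac{\mathbb E\,(y+\xi)_+^k}{k!}. \tag{1}
$$
The two expressions agree because $\mathbb P(y+\xi>r)=1-e^{-e^{y-r}}$.

The first expression shows that $e^{-y}\phi(y)$ decreases from $1$ to $0$ on $\mathbb R$. The second shows, by Minkowski's inequality, that
$$
y\longmapsto (k!\,\phi(y))^{1/k}=\|(y+\xi)_+\|_{L^k}
$$
is an increasing convex bijection from $\mathbb R$ onto $(0,\infty)$. Let $Y(z)$ be its inverse. Then **$Y$ is concave**. Put
$$
U(z)=\frac{z^k}{k!}\,e^{-Y(z)}=e^{-Y(z)}\phi(Y(z))\in(0,1).
$$

**Proposition 5.** *With $\tau=2\pi t/(k!)^{1/k}$,*
$$
J(t)=\frac dt\left(1-\int_0^\infty U\big(w^{1/k}/\tau\big)\,e^{-w}\,dw\right). \tag{2}
$$

*Proof.* Let $\Phi(s)=\int(1-e^{-s\gamma_t})\,dx$. The Laplace functional of $\Pi$ gives $\mathbb Ee^{-sF(0)}=e^{-\Phi(s)}$. Expand $|\nabla F(0)|^2$ as a double sum over $\Pi$, and apply the Mecke formula [9, Ch. 4] to the diagonal and off-diagonal terms. This gives
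$$
\mathbb E\big[|\nabla F(0)|^2e^{-sF(0)}\big]
=e^{-\Phi(s)}\left(\int|\nabla\gamma_t|^2e^{-s\gamma_t}+\Big|\int e^{-s\gamma_t}\nabla\gamma_t\Big|^2\right).
$$
The last integral vanishes because its integrand is odd.

Set $\Theta(v)=\int_0^vre^{-sr}dr=-\partial_s\big[(1-e^{-sv})/s\big]$. Since $\nabla\gamma_t=-x\gamma_t/t$,
$$
\int|\nabla\gamma_t|^2e^{-s\gamma_t}
=-\frac1t\int x\cdot\nabla\big[\Theta(\gamma_t)\big]
=\frac dt\int\Theta(\gamma_t)
=-\frac dt\Big(\frac{\Phi(s)}s\Big)'.
$$
Now use $1/F(0)=\int_0^\infty e^{-sF(0)}ds$ and integrate by parts. Since $\Phi(s)/s$ decreases from $1$ to $0$,
$$
J(t)=\frac dt\left(1-\int_0^\infty\frac{\Phi(s)}s\,e^{-\Phi(s)}\,\Phi'(s)\,ds\right).
$$

Write $s=(2\pi t)^ke^y$. Polar coordinates with $r=|x|^2/(2t)$ give $\Phi(s)=(2\pi t)^k\phi(y)$. For $y=Y(z)$ we therefore have $\Phi(s)=(\tau z)^k$ and $\Phi(s)/s=U(z)$. The substitution $w=\Phi(s)$ gives (2). ∎

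We next compute $J''$. For a bounded function $V$ on $(0,\infty)$, let
$$
q_V(\tau)=\int_0^\infty V(w^{1/k}/\tau)e^{-w}dw
=\int_0^\infty V(z)\,k(\tau z)^ke^{-(\tau z)^k}\,\frac{dz}z .
$$
Let $\mathcal Lq=\tau^3(q/\tau)''=(\tau\partial_\tau-1)(\tau\partial_\tau-2)q$. Differentiating the second integral gives
$$
\mathcal Lq_V(\tau)=\int_0^\infty V(w^{1/k}/\tau)\,\Omega(w)\,e^{-w}dw, \tag{3}
$$
where
$$
\Omega(w)=k^2w^2-3k(k-1)w+(k-1)(k-2).
$$
By (2),
$$
\frac{t^3}{d}J''(t)=2-\mathcal Lq_U(\tau). \tag{4}
$$

## 3. Proof of Theorem 1

Take $k=18$. We will find $\tau$ with $\mathcal Lq_U(\tau)>2$. The roots of $\Omega$ are
$$
w_1=\frac{51-\sqrt{1513}}{36}=0.336186\ldots,\qquad
w_2=\frac{51+\sqrt{1513}}{36}=2.497147\ldots
$$
They satisfy
$$
w_2/w_1=7.4278\ldots,\qquad w_1^{1/18}=0.941236\ldots,\qquad w_2^{1/18}=1.052156\ldots
$$
Put $\Delta=w_2^{1/18}-w_1^{1/18}$, so that $29\Delta=3.2166\ldots$. Also put
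$$
\omega(B)=\frac{B^{18}e^{-B}}{18!}.
$$

### Step 1. Replacing $Y$ by a chord

Fix $\tau$, and let $z_i=w_i^{1/18}/\tau$ and $y_i=Y(z_i)$. Let $a+bz$ be the affine function that agrees with $Y$ at $z_1$ and $z_2$. Its slope is $b=\tau(y_2-y_1)/\Delta>0$. Define
$$
\overline U(z)=\frac{z^{18}}{18!}e^{-a-bz}=C\,\omega(bz),
\qquad\text{where}\quad
C=\frac{e^{-y_1}\phi(y_1)}{\omega(bz_1)} .
$$
Since $Y$ is concave, $U\le\overline U$ on $[z_1,z_2]$ and $U\ge\overline U$ elsewhere. This matches the sign pattern of $\Omega$, so (3) gives $\mathcal Lq_U(\tau)\ge\mathcal Lq_{\overline U}(\tau)$.

To evaluate the right side, keep the function $\overline U$ fixed and differentiate the first integral defining $q_{\overline U}$. On functions of $B=bw^{1/18}/\tau$, the operator $\tau\partial_\tau$ acts as $-B\partial_B$. Moreover,
$$
(B\partial_B+1)(B\partial_B+2)\,\omega=\big((B-20)^2-20\big)\,\omega(B)=:\psi(B).
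$$
Therefore
$$
\mathcal Lq_U(\tau)\ \ge\ C\int_0^\infty\psi\big(B_0w^{1/18}\big)e^{-w}dw,
\qquad B_0=\frac b\tau=\frac{y_2-y_1}{\Delta}. \tag{5}
$$

### Step 2. Two values of $\phi$

Let $c_j=\mathbb E\xi^j/j!$, and put
$$
S(y)=\sum_{j=0}^{18}c_j\,\frac{18!}{(18-j)!}\,y^{-j}.
$$
Then $\mathbb E(y+\xi)^{18}=y^{18}S(y)$. The negative part satisfies $(y+\xi)_-^{18}/18!\le e^{-y-\xi}=e^{-y}\mathcal E$. So (1) gives
$$
0\le\frac{y^{18}}{18!}S(y)-\phi(y)\le e^{-y}. \tag{6}
$$

Since $\sum_jc_js^j=\Gamma(1-s)$, we have $c_0=1$ and
$$
jc_j=\gamma_{\rm E}\,c_{j-1}+\sum_{i=2}^j\zeta(i)\,c_{j-i},
$$
where $\gamma_{\rm E}$ is Euler's constant. This yields the following values, each within $10^{-5}$.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $c_j$ | .57722 | .98906 | .90748 | .98173 | .98200 | .99315 | .99600 | .99811 |

For larger $j$, split $c_j=\frac1{j!}\int_0^\infty(-\log v)^je^{-v}dv$ at $v=1$. Use $1-v\le e^{-v}\le1$ on $(0,1)$, and $(\log v)^j/j!\le3^{-j}v^3$ on $(1,\infty)$. This gives
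$$
|c_j-1|\le2^{-j-1}+6\cdot3^{-j}<0.002\qquad(j\ge9).
$$

Summing, we get $S(25)=2.57125$ and $S(28.217)=2.16041$, each within $4\cdot10^{-5}$. We also have $\omega(25)>0.03156$ and $(28.217/25)^{18}<8.8365$. By (6),
$$
e^{-25}\phi(25)>0.0811,\qquad
\frac{\phi(28.217)}{\phi(25)}<8.8365\cdot\frac{2.1605}{2.5712}<7.426<\frac{w_2}{w_1}. \tag{7}
$$

### Step 3. Choosing $\tau$

The numbers $y_1,y_2$ are continuous decreasing functions of $\tau$, and $\phi(y_2)/\phi(y_1)=w_2/w_1$ for every $\tau$.

At the value of $\tau$ for which $y_1=25$, (7) gives $y_2-y_1>3.217>29\Delta$. As $\tau\to\infty$, both $y_i$ tend to $-\infty$, where $\phi(y)\sim e^y$. Hence $y_2-y_1\to\log(w_2/w_1)<2.1<29\Delta$.

By the intermediate value theorem there is a $\tau$ with
$$
y_1\le25\qquad\text{and}\qquad B_0=29 .
$$
Fix this $\tau$. Then $bz_1=29w_1^{1/18}=27.2958\ldots$, and $\omega(bz_1)=0.01545\ldots$. Since $e^{-y}\phi(y)$ is decreasing, (7) gives
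$$
C>\frac{0.0811}{0.0155}>5.2. \tag{8}
$$

### Step 4. An elementary integral

With $B=29w^{1/18}$, the integral in (5) becomes $\int_0^\infty h(B)\,dB$, where
$$
h(B)=\frac{18}{18!\,29^{18}}\;B^{35}e^{-B}\,\big((B-20)^2-20\big)\,e^{-(B/29)^{18}} .
$$

*The negative part.* The function $h$ is negative exactly where $|B-20|<\sqrt{20}$. Concavity of $35\log B-B$ gives $B^{35}e^{-B}\le21^{35}e^{-21}e^{2(B-21)/3}$. Hence
$$
\int h_-\le\frac{18\cdot21^{35}e^{-65/3}}{18!\,29^{18}}\int_{-\sqrt{20}}^{\sqrt{20}}(20-x^2)e^{2x/3}dx .
$$
The prefactor is less than $10^{-4}$. With $\kappa=\frac23\sqrt{20}$, the integral equals $\frac{27}2(\kappa\cosh\kappa-\sinh\kappa)<266$. So $\int h_-<0.027$.

*The positive part.* On $[25,\infty)$ the function $h$ is log-concave, since its quadratic factor is a product of two positive affine functions there. Thus, if $h(n)\ge\ell_n>0$ and $h(n+1)\ge\ell_{n+1}>0$, then
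$$
\int_n^{n+1}h\ \ge\ \int_0^1\ell_n^{1-s}\ell_{n+1}^s\,ds=\frac{\ell_{n+1}-\ell_n}{\log(\ell_{n+1}/\ell_n)} .
$$
Direct evaluation gives the following lower bounds.

| $n$ | 25 | 26 | 27 | 28 | 29 | 30 | 31 | 32 |
|---|---|---|---|---|---|---|---|---|
| $h(n)\ge$ | .0073 | .0317 | .0691 | .1067 | .1164 | .0793 | .0264 | .0028 |
| $\int_n^{n+1}h\ge$ | .0166 | .0479 | .0865 | .1114 | .0966 | .0480 | .0105 | |

The last row sums to $0.4175$. Therefore $\int_0^\infty h>0.4175-0.027>0.39$.

Combining this with (4), (5) and (8), we find that in dimension $36$
$$
\frac{t^3}{36}J''(t)<2-5.2\cdot0.39<0
$$
at the chosen time.

### Step 5. Conclusion

Since $J$ is not convex, Lemma 4 gives a measure $\mu$, uniform on a finite subset of $\mathbb R^{36}$, and a time $t_0$ with $I_\mu''(t_0)<0$. Thus $\mathcal D[\mu*\gamma_{t_0}]<0$.

For $d>36$, take the product with a Gaussian of variance $\sigma^2$ in the remaining coordinates. This adds $2(d-36)\sigma^{-6}$ to $\mathcal D$, so $\mathcal D$ stays negative for large $\sigma$. We obtain a finite Gaussian mixture $f$ on $\mathbb R^d$ with $\mathcal D[f]<0$. Since $f=\nu*\gamma_\varepsilon$ for some $\nu$ and $\varepsilon>0$, continuity of $I_\nu''$ gives strict concavity for small $t\ge0$.

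To show that the ratio is unbounded below, we use the separated mixtures of [15]. For $0<r<1$, let $f_r(x)=r^{-d}f(x/r)$ and
$$
g_L=(1-r^3)\gamma_1+r^3f_r(\cdot-Le_1).
$$
Let $P[g]$ be the polynomial in the derivatives of $\log g$ that defines any one of $\mathcal I,\mathcal Q,\mathcal D$. Then
$$
\int P[g_L]\,g_L=(1-r^3)\int P[g_L]\,\gamma_1+r^3\int P[g_L](\cdot+Le_1)\,f_r .
$$
As $L\to\infty$, we have $P[g_L]\to P[\gamma_1]$ and $P[g_L](\cdot+Le_1)\to P[f_r]$ pointwise. Also $g_L=\mu_L*\gamma_{\varepsilon'}$ with $\varepsilon'$ independent of $L$. By (M), these functions are bounded in $L^2(\gamma_1)$ and $L^2(f_r)$ respectively, so the integrals converge. By scaling,
$$
(\mathcal I,\mathcal Q,\mathcal D)[g_L]\ \longrightarrow\ (1-r^3)(d,d,2d)+\big(r\,\mathcal I[f],\ r^{-1}\mathcal Q[f],\ r^{-3}\mathcal D[f]\big).
$$
As $r\to0$, the limiting value of $\mathcal I\mathcal D/\mathcal Q^2$ is asymptotic to $d\,\mathcal D[f]/(r\,\mathcal Q[f]^2)$, which tends to $-\infty$. ∎

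## 4. Proof of Theorem 2

Notation in this section is independent of Sections 2 and 3. Terminating decimals are exact. Write $\mathbb E$ for integration against $f=e^u$, and put
$$
p=\nabla u,\qquad A=\nabla^2u,\qquad T=\nabla^3u,\qquad a=\operatorname{tr}A .
$$
Introduce the vectors
$$
v=\nabla a,\qquad x=Ap,\qquad y=ap-Ap,\qquad z=|p|^2p .
$$
A product such as $vx$ or $x^2$ denotes an inner product. We also use the scalars
$$
\alpha=|p|^2|A|^2,\qquad\beta=T_{ijk}A_{ij}p_k,\qquad\eta=T_{ijk}p_ip_jp_k,
$$
with summation over repeated indices.

### Integration by parts

For a vector field $X$, let $\delta X=\operatorname{div}X+p\cdot X=f^{-1}\operatorname{div}(fX)$. The product rule gives the following identities.

| $X$ | $\delta X$ |
|---|---|
| $\lvert p\rvert^4p$ | $R_1:=5xz+yz+z^2$ |
| $a\lvert p\rvert^2p$ | $R_2:=vz+3x^2+4xy+y^2+xz+yz$ |
| $(p\cdot Ap)\,p$ | $\eta+3x^2+xy+xz$ |
| $\lvert p\rvert^2Ap$ | $\alpha+vz+2x^2+xz$ |
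| $\lvert A\rvert^2p-aAp$ | $2\beta+\alpha-2vx-vy-x^2-xy$ |
| $A^2p$ | $\operatorname{tr}A^3+\beta+vx+x^2$ |
| $(T_{ijk}A_{jk})_i-Av$ | $\lvert T\rvert^2+\beta-v^2-vx$ |

Write $P\equiv P'$ if $P-P'$ is a linear combination of the entries in the right column. The last five rows express $\eta,\alpha,\beta,\operatorname{tr}A^3$ and $|T|^2$ as quadratic forms in $v,x,y,z$. In particular,
$$
\beta\equiv vx+\tfrac12(vy+vz+3x^2+xy+xz).
$$
The integrand $D=|T|^2-2\operatorname{tr}A^3$ of $\mathcal D$ therefore satisfies
$$
D\equiv v^2+4vx+\tfrac12(vy+vz+7x^2+xy+xz). \tag{9}
$$

### Two inequalities that use $d\le5$

The first is
$$
N_1:=\alpha-x^2-\tfrac14y^2\ge0 .
$$
To prove it, we may take $p=e_1$ by homogeneity and rotation. Write $A=\begin{pmatrix}A_{11}&b^{\mathsf T}\\ b&A'\end{pmatrix}$. Then $N_1=\frac34|b|^2+|A'|^2-\frac14(\operatorname{tr}A')^2$, which is nonnegative because $A'$ has size at most four. By the table,
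$$
N_1\equiv-\big(vz+3x^2+xz+\tfrac14y^2\big). \tag{10}
$$

For the second, let $S$ be a symmetric 3-tensor with trace $s_i=S_{ijj}$. Apply Cauchy–Schwarz to $S$ and $\delta_{ij}s_k+\delta_{jk}s_i+\delta_{ki}s_j$. This gives $(d+2)|S|^2\ge3|s|^2$. We take
$$
S_{ijk}=T_{ijk}+A_{ij}p_k+A_{jk}p_i+A_{ki}p_j+0.1\,p_ip_jp_k ,
$$
for which
$$
s=v+3x+y+0.1z,\qquad
|S|^2=|T|^2+6\beta+0.2\eta+3\alpha+6x^2+0.6xz+0.01z^2 .
$$
Thus $N_2:=7|S|^2-3|s|^2\ge0$. By the table,
$$
|S|^2\equiv v^2+6vx+2.5vy-0.5vz+6.9x^2+2.3xy-0.1xz+0.01z^2,
$$
and hence
$$
\begin{aligned}
N_2\equiv{}&4v^2+24vx+11.5vy-4.1vz+21.3x^2\\
&-1.9xy-2.5xz-3y^2-0.6yz+0.04z^2 .
\end{aligned} \tag{11}
$$

### The sum of squares

Substitute (9)–(11) into $D-\frac18N_1-\frac1{100}N_2+0.131R_1+0.03R_2$. The result is
$$
\begin{aligned}
G={}&0.96v^2+3.76vx+0.385vy+0.696vz+3.752x^2\\
&+0.639xy+1.335xz+0.09125y^2+0.167yz+0.1306z^2 .
\end{aligned}
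$$
So there is a linear combination $X$ of the fields in the table such that, pointwise,
$$
D=W+\delta X,\qquad W:=G+\tfrac18N_1+\tfrac1{100}N_2 . \tag{12}
$$

Let $L=v+1.9x+0.3y+0.3z$. The matrix of $14G-|L|^2$ in the variables $(v,x,y,z)$ is
$$
\begin{pmatrix}
12.44&24.42&2.395&4.572\\
24.42&48.918&3.903&8.775\\
2.395&3.903&1.1875&1.079\\
4.572&8.775&1.079&1.7384
\end{pmatrix}.
$$
Gaussian elimination gives the pivots $12.44$, $0.9809\ldots$, $0.0765\ldots$ and $0.00035\ldots$. The matrix is therefore positive definite. Consequently $G$ is positive definite and $W\ge|L|^2/14$.

### Integrating (12)

The form $G$ controls the squares of $v,x,y,z$. Then $N_1$ controls $\alpha$, and $N_2$ controls $|S|^2$ and hence $|T|^2$. So $W\ge c\,(|T|^2+|p|^2|A|^2+|p|^6)$ for some $c>0$. It follows that
$$
|X|\le C\big(|A|W^{1/2}+W^{5/6}\big).
$$
Let $\chi_R$ be a compactly supported cutoff with values in $[0,1]$, equal to $1$ on the ball of radius $R$, with $|\nabla\chi_R|\le2/R$. By (12) and Young's inequality,
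$$
\big|\mathbb E\,\chi_R^6(D-W)\big|\le\frac{12}R\,\mathbb E\,\chi_R^5|X|\le\frac{C'}R\big(\mathbb E\,\chi_R^6W+\mathcal Q[f]+1\big).
$$
For large $R$ the term $\mathbb E\,\chi_R^6W$ on the right can be absorbed. Letting $R\to\infty$ gives first $\mathbb EW<\infty$, and then $\mathbb EW=\mathcal D[f]$. In particular $\mathbb E|p|^6<\infty$. Hence $\mathcal I[f]$ is finite and equals $-\mathbb Ea$, the expression used in [15].

Finally,
$$
\delta\big(Ap+0.3|p|^2p\big)=|A|^2+p\cdot L .
$$
Both the field and the right side are integrable against $f$, so $\mathcal Q[f]=-\mathbb E\,p\cdot L$. By Cauchy–Schwarz,
$$
\mathcal Q[f]^2\le\mathcal I[f]\ \mathbb E|L|^2\le14\,\mathcal I[f]\,\mathcal D[f].
$$
By (M), this applies to every $f=\mu*\gamma_t$. ∎

## 5. Proof of Theorem 3

Let $\mathcal C$ be the closure in the statement. Since $|\nabla^2u|^2\ge(\Delta u)^2/d$, we have $\mathcal Q\ge\mathcal I^2/d$, as in [14]. So every $J\in\mathcal C$ satisfies $J\ge0$ and $J'\le-J^2$.

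For the converse, let $\mathcal C_1$ be the closure of $\mathcal C$ in $L^1_{\rm loc}(0,\infty)$.

### Step 1. Smooth elements of $\mathcal C_1$ lie in $\mathcal C$

Fisher information is additive on products. Considering $\mu^{\otimes m}\otimes\nu^{\otimes n}$ therefore shows that $\mathcal C$ is convex. Dilating $\mu$ shows that $\mathcal C$ is invariant under $J(t)\mapsto sJ(st)$ for $s>0$.

For a probability density $\rho\in C_c^\infty(0,\infty)$, put
$$
K_\rho J(t)=\int sJ(st)\rho(s)\,ds=t^{-2}\int rJ(r)\rho(r/t)\,dr .
$$
Riemann sums in the first expression show that $K_\rho\mathcal C\subset\mathcal C$. The second expression shows that $K_\rho$ is continuous from $L^1_{\rm loc}$ to $C^\infty$. Hence $K_\rho\mathcal C_1\subset\mathcal C$. If $J$ is smooth, then $K_\rho J\to J$ in $C^\infty$ as the support of $\rho$ shrinks to $\{1\}$. This proves the claim.

### Step 2. Profiles with jumps

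Let $0=t_0<t_1<\dots<t_m<t_{m+1}=\infty$ and $0<p_0<\dots<p_m$. We claim that the function equal to $1/(t+p_j)$ on each $(t_j,t_{j+1})$ belongs to $\mathcal C_1$. This is the known profile of a superposition code [3, 12]. We include a proof.

We use Shannon's random coding theorem with Fano's inequality [6, Ch. 9], in the following form. Suppose a codebook $\mathcal B$ consists of $e^{dr+o(d)}$ independent $N(0,a\,\mathrm{Id})$ words in $\mathbb R^d$. Let $M$ be a uniform index, and let $Y$ be the selected word plus independent $N(0,\sigma^2\mathrm{Id})$ noise. If $r<\frac12\log(1+a/\sigma^2)$, then the mutual information satisfies $\mathsf I(M;Y\mid\mathcal B)=dr+o(d)$.

Take all codebook sizes to be powers of two. For an arbitrary rate $r$, split the codebook into equal blocks of a rate below capacity, and condition on the block containing $M$. The chain rule then gives
$$
\liminf_{d\to\infty}\frac1d\,\mathsf I(M;Y\mid\mathcal B)\ge\min\Big\{r,\ \tfrac12\log(1+a/\sigma^2)\Big\}. \tag{13}
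$$

Now take independent codebooks $\mathcal B_1,\dots,\mathcal B_m$, where $\mathcal B_i$ has variance $p_i-p_{i-1}$ and rate
$$
r_i=\frac12\log\frac{t_i+p_i}{t_i+p_{i-1}} .
$$
Let $X_i$ be the word of $\mathcal B_i$ selected by an independent uniform index $M_i$. Put
$$
Y_i=\sqrt{t+p_0}\,Z+X_1+\dots+X_i .
$$
Unconditionally, $Y_i$ has law $N(0,(t+p_i)\mathrm{Id})$. Write $\mathcal B$ for all the codebooks together and $\mathsf h$ for differential entropy. Let $H_d(t)=\mathsf h(Y_m\mid\mathcal B)/d$.

Fix $t\in(t_j,t_{j+1})$. Revealing $M_{j+1},\dots,M_m$ gives
$$
\mathsf h(Y_m\mid\mathcal B)\le\mathsf h(Y_j)+\sum_{i>j}\log|\mathcal B_i| .
$$
In the other direction, the chain rule and the independence of $M_i$ from $\mathcal B$ give
$$
\mathsf h(Y_m\mid\mathcal B)=\mathsf h(Y_0)+\sum_i\mathsf I(M_i;Y_i\mid\mathcal B)
\ge\mathsf h(Y_0)+\sum_i\mathsf I(M_i;Y_i\mid\mathcal B_i).
$$
Here $Y_i=X_i+Y_{i-1}$, and $Y_{i-1}$ is Gaussian and independent of $(\mathcal B_i,M_i)$. So (13) applies to each term. The minimum in (13) equals $r_i$ for $i>j$, and equals $\frac12\log\frac{t+p_i}{t+p_{i-1}}$ for $i\le j$. The two bounds agree in the limit:
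$$
H_d(t)\longrightarrow\tfrac12\log\big(2\pi e(t+p_j)\big)+\sum_{i>j}r_i .
$$

By de Bruijn's identity, $2H_d'=\mathbb E\,I_{\mu_{\mathcal B}}/d$, where $\mu_{\mathcal B}$ is the law of $Y_m$ at $t=0$ given $\mathcal B$. In particular $H_d$ is concave, so $2H_d'(t)\to1/(t+p_j)$ on $(t_j,t_{j+1})$. Since $0\le I_\mu/d\le1/t$, the convergence also holds in $L^1_{\rm loc}$.

Each $2H_d'$ lies in $\mathcal C_1$, by convexity of $\mathcal C$ and the law of large numbers for independent copies of $\mathcal B$. This proves the claim.

### Step 3. General profiles

Let $J\ge0$ be smooth with $J'\le-J^2$. Put $P(t)=1/J(t)-t$, with $P=\infty$ where $J=0$. Then $P$ is nondecreasing. Since $P(t)\ge-t$, letting $t\downarrow0$ shows that $P\ge0$.

Approximate $P$ almost everywhere by positive, finite, nondecreasing step functions with finitely many jumps. The corresponding profiles lie in $\mathcal C_1$ by Step 2, and they are bounded by $1/t$. Hence $J\in\mathcal C_1$, and Step 1 gives $J\in\mathcal C$.

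For the statement about signs, choose a smooth, positive, increasing $P$ with $P(1)=P'(1)=1$. Its derivatives of orders $2,\dots,n$ at $1$ can be prescribed freely. The same is therefore true of $J=1/(t+P)$, and strict signs persist under $C^\infty$ approximation. ∎
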